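\documentclass[leqno]{article}
\usepackage{amsfonts,amsmath,amsthm,a4wide}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of existence and uniqueness of traveling waves\\
for the accelerated Frenkel-Kontorova model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Forcadel, Ghorbel and Walha on
traveling waves for the accelerated Frenkel-Kontorova model with a general monotone bistable
interaction: existence of a wave, uniqueness of its velocity, and uniqueness and strict
monotonicity of a moving profile. The system is written as one scalar integral equation that
makes sense for every velocity, zero included. Dominated convergence, Helly's theorem and
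Gronwall's lemma then replace hull functions and viscosity solutions. The proof also shows that
a moving profile is unique without any condition on the signs of the shifts or on the strictness
of the coupling.
\end{abstract}

\section{Introduction}

The Frenkel-Kontorova model is a chain of elastically coupled particles in a periodic potential,
and its traveling waves represent moving dislocations (see \cite{BK}). For particles of small
positive mass, existence and uniqueness of these waves were proved by Forcadel, Ghorbel and Walha
\cite{FGW}, following the treatment of the massless case by Al Haj, Forcadel and Monneau
\cite{AFM}. Their waves are limits of hull functions, which come from the homogenization theory
of \cite{FIM}. Their uniqueness proof uses comparison principles for viscosity solutions of a
system and several strong maximum principles. Our purpose is to prove the same theorems by
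elementary means, without using any result of these papers.

Bistable waves for discrete and nonlocal equations have been constructed in many ways; see for
example \cite{Z,Chen,MP}. Closest to our construction is that of Yagisita \cite{Y}, extended to
systems by Fang and Zhao \cite{FZ} (see \cite{GHK} for an application of \cite{FZ} to a map whose
fixed points are profiles). From \cite{Y} we take the idea of composing a monotone map with a
small dilation and of centering its fixed point at two different levels. In \cite{Y,FZ} the
dilation is applied to time-$t$ maps of a semiflow, and a second limit $t\to0$ follows. One must
also know a strict inequality between the speeds of the waves on the two sides of the unstable
state. This inequality is checked in \cite{Y} through spreading speed estimates, and it can fail
under the assumptions of \cite{FGW}. Here the dilation is put inside the profile equation, so
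that no semiflow has to be constructed. One integration then compares the two speeds, and in the
case of equality the two waves can be glued together.

Integral reformulation and monotone iteration are standard for lattice waves (see \cite{CG}), and
integrating a convolution inequality over a half-line is a classical device (see \cite{DK}). For
uniqueness we keep the outline of \cite{AFM,FGW}: comparison near infinity, time evolution for
the velocity, and the sliding method of \cite{BN} for the profile. In the scalar formulation each
of these steps has a short direct proof.

\subsection{The Frenkel-Kontorova model}

The positions $u_i(t)$, $i\in\mathbb Z$, of particles of mass $m_0>0$ obey
$$m_0u_i''+u_i'=u_{i+1}+u_{i-1}-2u_i+f_L(u_i),\qquad f_L(v)=-\sin(2\pi(v-L))-\sin(2\pi L).$$
We take $|L|<1/4$. Modulo $1$, this is the range in which the states $0$ and $1$ are stable. It
is implicit in \cite{FGW}, where assumption (C) below is applied to this model. With
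$u_i(t)=\phi_1(i+ct)$, $\phi_2=\phi_1+2m_0c\,\phi_1'$ and $\alpha_0=1/(2m_0)$, the equation becomes
\begin{equation}\label{FK}
\begin{cases}
c\,\phi_1'(x)=\alpha_0(\phi_2(x)-\phi_1(x)),\\
c\,\phi_2'(x)=2\big(\phi_1(x+1)+\phi_1(x-1)-2\phi_1(x)+f_L(\phi_1(x))\big)
+\alpha_0(\phi_1(x)-\phi_2(x)).
\end{cases}
\end{equation}
We impose
\begin{equation}\label{lim}
\phi_1(-\infty)=\phi_2(-\infty)=0,\qquad \phi_1(+\infty)=\phi_2(+\infty)=1.
\end{equation}
Throughout, solutions are classical when $c\neq0$ and are understood almost everywhere when $c=0$.

\begin{theo}[Traveling waves of the Frenkel-Kontorova model]\label{thFK}
Let $\alpha_0\ge4+4\pi$. There is exactly one $c\in\R$ for which \eqref{FK}, \eqref{lim} has a
non-decreasing solution. If $c\ne0$, this solution is unique up to translation.
\end{theo}

\subsection{Main results for a general interaction}

Fix $\alpha_0>0$, real shifts $r_0=0,r_1,\dots,r_N$ and a function $F:[0,1]^{N+1}\to\R$. Write
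$r^*=\max_i|r_i|$, $E=(1,\dots,1)$ and $f(v)=F(vE)$. The general system is
\begin{equation}\label{sys}
\begin{cases}
c\,\phi_1'(x)=\alpha_0(\phi_2(x)-\phi_1(x)),\\
c\,\phi_2'(x)=2F\big((\phi_1(x+r_i))_{i=0,\dots,N}\big)+\alpha_0(\phi_1(x)-\phi_2(x)).
\end{cases}
\end{equation}

\paragraph{Assumption (A): monotonicity.}
$F$ is Lipschitz continuous, it is non-decreasing in $X_i$ for $i\ne0$, and
$2\,\partial F/\partial X_0+\alpha_0\ge0$ almost everywhere.

\paragraph{Assumption (B): instability.}
For some $b\in[0,1]$ we have $f(0)=f(b)=f(1)=0$, $f<0$ on $(0,b)$ and $f>0$ on $(b,1)$. Moreover,
$F$ is differentiable at $bE$ and $f'(b)>0$.

\begin{theo}[Existence]\label{thE}
Under (A) and (B), there are $c\in\R$ and non-decreasing functions $\phi_1,\phi_2$ solving
\eqref{sys}, \eqref{lim}.
\end{theo}

For uniqueness, (B) is replaced by the following conditions.

\paragraph{Assumption (C): stability of $0$ and $1$.}
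There is $\beta_0>0$ such that $F(X+aE)<F(X)$ whenever $a>0$ and the points $X$, $X+aE$ both lie
in $[0,\beta_0]^{N+1}$ or both lie in $[1-\beta_0,1]^{N+1}$.

\paragraph{Assumption (D$\pm$).}
Either i) $\pm r_i\le0$ for all $i$, or ii) $F$ is strictly increasing in some variable $X_j$
with $\pm r_j>0$.

\begin{theo}[Uniqueness]\label{thU}
Assume (A) and (C), and consider solutions of \eqref{sys}, \eqref{lim} with values in $[0,1]$,
monotone or not.
\begin{itemize}
\item[(a)] They all have the same velocity $c$.
\item[(b)] If $c\ne0$, the pair $(\phi_1,\phi_2)$ is unique up to translation and is
non-decreasing. If moreover $c>0$ and (D$+$) holds, or $c<0$ and (D$-$) holds, then
$\phi_1'>0$ and $\phi_2'>0$ on $\R$.
\end{itemize}
\end{theo}

These statements contain Theorems 1.2 and 1.3 of \cite{FGW}. There the inequality in (A) is
strict, $F$ is $C^1$ near $bE$, and (D$\pm$) is required for the whole of (b).

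\begin{rem}
Theorem \ref{thFK} is the case $F(X)=X_1+X_2-2X_0+f_L(X_0)$, $r_1=1$, $r_2=-1$. Indeed,
$f_L'\ge-2\pi$ gives (A). The formula $f_L(v)=-2\sin(\pi v)\cos(\pi v-2\pi L)$ gives the signs in
(B) with $b=\frac12+2L$. Finally $f_L'(b)=-f_L'(0)=-f_L'(1)=2\pi\cos(2\pi L)>0$, which completes
(B) and gives (C).
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec2} reduces \eqref{sys} to a scalar equation. Theorem \ref{thE} is proved in
Section \ref{sec3}, and parts (a) and (b) of Theorem \ref{thU} in Sections \ref{sec4} and
\ref{sec5}.

\section{Preliminary results}\label{sec2}

We first derive the scalar equation, and then record a symmetry. Set
$$\tau=\frac c{\alpha_0},\qquad G(X)=X_0+\frac2{\alpha_0}F(X),\qquad g(v)=G(vE),\qquad
G[u](x)=G\big((u(x+r_i))_{i}\big).$$
We also call $\tau$ the velocity. Assumption (A) says that $G$ is Lipschitz continuous and
non-decreasing in \emph{all} its variables. Let $\Lambda\ge1$ be a Lipschitz constant of $G$ for
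the maximum norm. System \eqref{sys} reads
\begin{equation}\label{sys2}
\tau\phi_1'+\phi_1=\phi_2,\qquad \tau\phi_2'+\phi_2=G[\phi_1].
\end{equation}
Let $d\rho(s)=se^{-s}ds$ on $(0,\infty)$; this is a probability measure with mean $2$. For bounded
measurable $h$ and measurable $u:\R\to[0,1]$, define
$$K_\tau h(x)=\int_0^\infty h(x-\tau s)e^{-s}ds,\qquad
T_\tau u(x)=K_\tau K_\tau G[u](x)=\int_0^\infty G[u](x-\tau s)\,d\rho(s).$$
Both operators preserve order and commute with translations, and $T_0u=G[u]$. Moreover,
\begin{equation}\label{mon}
K_\tau h\le K_\sigma h\quad\text{and}\quad T_\tau u\le T_\sigma u
\qquad\text{if $\sigma\le\tau$ and $h$, $u$ are non-decreasing.}
\end{equation}

\begin{lem}[Scalar form of the system]\label{scalar}
A pair of measurable functions, with $0\le\phi_1\le1$ and $\phi_2$ bounded, solves \eqref{sys2}
(classically if $\tau\neq0$, at every point if $\tau=0$) if and only if
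$$\phi_1=T_\tau\phi_1\quad\text{and}\quad\phi_2=K_\tau G[\phi_1].$$
In that case $\phi_2$ is non-decreasing if $\phi_1$ is. If $\phi_1$ has a limit $l$ at $+\infty$ or
at $-\infty$, then $g(l)=l$ and $\phi_2$ has the same limit there.
\end{lem}

\begin{proof}
The equivalence is trivial for $\tau=0$. For $\tau\ne0$, $K_\tau$ is convolution with an
integrable kernel, so fixed points of $T_\tau$ are continuous. For bounded continuous $h$, the
function $K_\tau h$ is the only bounded $C^1$ solution of $\tau y'+y=h$. Using this twice gives
the equivalence. The last assertions follow from the monotonicity of $G$ and dominated convergence.
\end{proof}

\begin{rem}[Reflection]\label{refl}
As in \cite{AFM,FGW}, we may replace
$$\phi_j(x),\ F(X),\ r_i,\ \tau,\ b\qquad\text{by}\qquad 1-\phi_j(-x),\ -F(E-X),\ -r_i,\ -\tau,\ 1-b.$$
This turns $G(X)$ into $1-G(E-X)$. It preserves \eqref{sys2}, \eqref{lim}, (A), (B) and (C), and
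it exchanges (D$+$) and (D$-$).
\end{rem}

\section{Construction of a traveling wave}\label{sec3}

In this section (A) and (B) hold. We take $0<b<1$, as in the proof in \cite{FGW}, and treat the
endpoints in Remark \ref{end}. The function $G$ has values in $[0,1]$, and the fixed points of $g$
are $0$, $b$ and $1$. Let $\M$ be the set of non-decreasing functions from $\R$ to $[0,1]$. By
Lemma \ref{scalar}, we need $\tau\in\R$ and $u\in\M$ with $u=T_\tau u$, $u(-\infty)=0$ and
$u(+\infty)=1$. We construct two candidates, and then examine what happens if both stop at $b$.

\subsection{Two lemmas}

\begin{lem}[Two waves with ordered velocities]\label{two}
Let $0<\theta^-<b<\theta^+<1$. There are real numbers $\tau^+\le\tau^-$ and functions
$u^\pm\in\M$ such that
$$u^\pm=T_{\tau^\pm}u^\pm\quad\text{on }\R,\qquad u^\pm(-\infty)\le\theta^\pm\le u^\pm(+\infty).$$
\end{lem}

\begin{proof}
\textbf{Step 1: A velocity that depends on the position.}
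For $n\ge1$, replace $\tau$ by $-x/n$ in the definition of $T_\tau$:
$$S_nu(x)=\int_0^\infty G[u]\Big(x+\frac{sx}n\Big)\,d\rho(s).$$
The map $S_n$ sends $\M$ into $\M$, preserves order, and is continuous under pointwise
convergence of sequences. Since $g(\theta^+)>\theta^+$ and $g(\theta^-)<\theta^-$, we can fix $M>0$
so large that $q=\rho(\{s\ge r^*/M\})$ satisfies
$$q\,g(\theta^+)\ge\theta^+,\qquad q\,g(\theta^-)+1-q\le\theta^-.$$
Define $\underline u\le\overline u$ by
$$\underline u(x)=\begin{cases}0,&x<nM,\\ \theta^+,&x\ge nM,\end{cases}\qquad
\overline u(x)=\begin{cases}\theta^-,&x\le-nM,\\ 1,&x>-nM.\end{cases}$$
If $x\ge nM$ and $s\ge r^*/M$, then $x+sx/n+r_i\ge nM$ for all $i$. Hence
$S_n\underline u\ge q\,g(\theta^+)$ on $[nM,\infty)$, and so $S_n\underline u\ge\underline u$ on $\R$.
Likewise $S_n\overline u\le q\,g(\theta^-)+1-q$ on $(-\infty,-nM]$, and so
$S_n\overline u\le\overline u$. The iterates $S_n^k\underline u$ therefore increase to some
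$u_n\in\M$ with
$$u_n=S_nu_n,\qquad \underline u\le u_n\le\overline u.$$

\noindent\textbf{Step 2: The limit $n\to\infty$.}
Let $x_n^\pm=\inf\{x\ge-nM:\ u_n(x)\ge\theta^\pm\}$, so that $-nM\le x_n^-\le x_n^+\le nM$. The
function $v_n^\pm=u_n(\cdot+x_n^\pm)$ is at most $\theta^\pm$ on $(-\infty,0)$ and at least
$\theta^\pm$ on $(0,\infty)$. Along a subsequence, $-x_n^\pm/n\to\tau^\pm$ with $\tau^+\le\tau^-$.
By Helly's selection theorem, we may also assume that $v_n^\pm$ converges to a right-continuous
$u^\pm\in\M$ at every continuity point of $u^\pm$. Then
$u^\pm(-\infty)\le\theta^\pm\le u^\pm(+\infty)$. Dropping the signs, we have
\begin{equation}\label{vn}
v_n(x)=\int_0^\infty G[v_n]\Big(x+s\,\frac{x+x_n}n\Big)\,d\rho(s).
\end{equation}
Let $Z$ be the countable set of those $y$ for which $u$ is discontinuous at one of the points
$y+r_i$. Since the $v_n$ are monotone, $y_n\to y\notin Z$ implies $G[v_n](y_n)\to G[u](y)$. If
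$x\notin Z$, then $x-\tau s\notin Z$ for almost every $s$, whether or not $\tau=0$. Dominated
convergence in \eqref{vn} thus gives $u=T_\tau u$ outside $Z$. Both sides are right-continuous, so
they agree everywhere.
\end{proof}

The next lemma is the only place where we use $f'(b)>0$, that is, $g'(b)>1$. Put
$$p_i=\frac1{g'(b)}\,\frac{\partial G}{\partial X_i}(bE),\qquad
\tau_0=\frac12\sum_{i=0}^Np_ir_i,$$
and note that $p_i\ge0$ and $\sum_ip_i=1$.

\begin{lem}[Waves that end at the unstable state]\label{key}
Let $u\in\M$ be non-constant, with $u=T_\tau u$.
\begin{itemize}
\item[i)] If $u(-\infty)=b$ and $\tau\le\tau_0$, then $\tau=\tau_0=0$ and $u=b$ near $-\infty$.
\item[ii)] If $u(+\infty)=b$ and $\tau\ge\tau_0$, then $\tau=\tau_0=0$ and $u=b$ near $+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Reflection changes $\tau_0$ into $-\tau_0$, so it is enough to prove i).

\smallskip\noindent\textbf{Step 1: A linear inequality.}
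Fix $1<\lambda<g'(b)$. For some $\delta\in(0,1-b)$,
$$G(bE+W)\ge b+\lambda\sum_ip_iW_i\qquad\text{for all }W\in[0,\delta]^{N+1}.$$
Indeed, by monotonicity we may assume that $W_i=0$ whenever $p_i=0$. Then
$|W|=O(\sum_ip_iW_i)$, and the claim follows from the first-order expansion of $G$ at $bE$.
Setting $w=\min(u-b,\delta)\ge0$, we deduce from $u=T_\tau u$ that
\begin{equation}\label{lin}
u(x)-b\ \ge\ \lambda\sum_ip_i\int_0^\infty w(x+r_i-\tau s)\,d\rho(s)
\ =\ \lambda\int_\R w(x+y)\,d\mu(y)\qquad(x\in\R).
\end{equation}
Here $\mu$ is the law of $r_i-\tau s$ when $(i,s)$ has law $(p_i)\otimes\rho$. It is a probability
measure with finite first moment, and its mean is $m=2(\tau_0-\tau)\ge0$.

\smallskip\noindent\textbf{Step 2: Integration.}
Choose $x_1$ such that $u-b=w$ on $(-\infty,x_1]$. Divide \eqref{lin} by $\lambda$, subtract
$w(x)$, and integrate over an interval $[z,x_1]$:
$$-\Big(1-\frac1\lambda\Big)\int_z^{x_1}w\ \ge\
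\int_\R\Big(\int_{x_1}^{x_1+y}w-\int_z^{z+y}w\Big)\,d\mu(y).$$
Since $w$ is non-decreasing, $\int_{x_1}^{x_1+y}w\ge y\,w(x_1)$ for $y$ of either sign. The term
$\int_z^{z+y}w$ is at most $\delta|y|$ in absolute value and tends to $0$ as $z\to-\infty$. Hence
$$-\Big(1-\frac1\lambda\Big)\int_{-\infty}^{x_1}w\ \ge\ m\,w(x_1)\ \ge\ 0,$$
so $u=b$ on $(-\infty,x_1)$.

\smallskip\noindent\textbf{Step 3: The velocity vanishes.}
Since $u$ is not constant, $x_0=\sup\{x:u(x)=b\}$ is finite, and $w>0$ on $(x_0,\infty)$. For
$x<x_0$, \eqref{lin} gives $\mu((x_0-x,\infty))=0$. Letting $x\to x_0$, we see that $\mu$ is
carried by $(-\infty,0]$. As $m\ge0$, $\mu$ is the Dirac mass at $0$. If $\tau\ne0$, then $\mu$
has no atom. Thus $\tau=0$, and $m=0$ gives $\tau_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thE}}

\begin{proof}
Take $u^\pm$ and $\tau^\pm$ from Lemma \ref{two}. The limits of $u^\pm$ are fixed points of $g$, so
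$$u^-(-\infty)=0,\quad u^-(+\infty)\in\{b,1\},\qquad u^+(-\infty)\in\{0,b\},\quad u^+(+\infty)=1.$$
We are done unless $u^-(+\infty)=b=u^+(-\infty)$, which we now assume. Since $\tau^+\le\tau^-$, at
least one of the inequalities $\tau^+\le\tau_0$ and $\tau_0\le\tau^-$ holds. By Lemma \ref{key} it
is an equality, and then the other inequality holds as well. So both parts of that lemma apply.
Hence $\tau^+=\tau^-=0$ and, after translating each function,
$$u^-=b\ \text{ on }[-r^*,\infty),\qquad u^+=b\ \text{ on }(-\infty,r^*].$$
The non-decreasing function $u=u^-+u^+-b$ equals $u^-$ on $(-\infty,r^*]$ and $u^+$ on
$[-r^*,\infty)$. It therefore goes from $0$ to $1$, and it satisfies $u(x)=G[u](x)=T_0u(x)$ both
for $x\le0$ and for $x\ge0$.
\end{proof}

\begin{rem}[The cases $b=0$ and $b=1$]\label{end}
By reflection, let $b=0$. Run the proof of Lemma \ref{two} with the single level $\theta^+=\frac12$
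and with $\overline u(x)=\min(1,\frac12e^{x+nM})$, taking also $M^2\ge\Lambda e^{r^*}$. Where
$\overline u(x)<1$ we have $1-x/n\ge M$, so $G(X)\le\Lambda\max_iX_i$ gives
$$S_n\overline u(x)\le\Lambda e^{r^*}(1-x/n)^{-2}\,\overline u(x)\le\overline u(x).$$
The rest of that proof is unchanged. Now $0$ and $1$ are the only fixed points of $g$, so $u^+$
goes from $0$ to $1$.
\end{rem}

\section{Uniqueness of the velocity}\label{sec4}

From now on (A) and (C) hold, and we may assume $\beta_0\le\frac12$. We prove one comparison
principle, which covers both ends of the line, and then deduce Theorem \ref{thU} (a).

\subsection{Comparison principle}

\begin{lem}[Order on a bounded interval implies order on $\R$]\label{comp}
Let $\tau\in\R$ and $R\ge0$, and let $u,v:\R\to[0,1]$ satisfy $u\le T_\tau u$ and
$v\ge T_\tau v$. Suppose that
$$u\le\beta_0\ \text{ on }(-\infty,-R],\qquad v\ge1-\beta_0\ \text{ on }[R,\infty),\qquad
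u\le v\ \text{ on }[-R-2r^*,R+2r^*].$$
Then $u\le v$ on $\R$.
\end{lem}

\begin{proof}
Suppose that $\eta=\sup(u-v)>0$. The hypotheses give $\eta\le\beta_0$. Let $\kappa\ge0$ be the
maximum of $G(Y+\eta E)-G(Y)$ over the compact set of those $Y$ for which $Y$ and $Y+\eta E$ both
lie in $[0,\beta_0]^{N+1}$ or both lie in $[1-\beta_0,1]^{N+1}$. By (C), $\kappa<\eta$.

Fix $x$ and put $U_i=u(x+r_i)$, $V_i=v(x+r_i)$. If $|x|\le R+r^*$, then $G(U)\le G(V)$. Otherwise
set
$$Y_i=\max(U_i-\eta,0)\quad\text{if }x<-R-r^*,\qquad Y_i=\min(V_i,1-\eta)\quad\text{if }x>R+r^*.$$
Then $Y$ belongs to the above compact set, and $Y\le V$, $U\le Y+\eta E$ componentwise. Hence
$G(U)-G(V)\le\kappa$. Thus $G[u]-G[v]\le\kappa$ on $\R$, and so
$u-v\le T_\tau u-T_\tau v\le\kappa<\eta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thU} (a)}

\begin{proof}
Suppose that $(\phi_1,\phi_2)$ and $(\psi_1,\psi_2)$ are solutions with velocities $\tau$ and
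$\sigma$, where $\sigma<\tau$. Reflecting and exchanging them if necessary, we may assume $\tau>0$.
Lemma \ref{scalar} gives $\phi_1=T_\tau\phi_1$ and $g(1)=1$.

If $\sigma\ne0$, let $v_1=\psi_1$. If $\sigma=0$, then $\psi_1=G[\psi_1]$ outside a null set $Z$,
and we let $v_1=1$ on the null set $Z+\sum_i\mathbb Zr_i$ and $v_1=\psi_1$ elsewhere. In both cases
\begin{equation}\label{super}
v_1\ge T_\sigma v_1\ \text{ on }\R,\qquad v_1(+\infty)=1,\qquad v_1\not\equiv1.
\end{equation}
With $v_2=K_\sigma G[v_1]$ we have, at every point,
\begin{equation}\label{super2}
\sigma v_1'+v_1\ge v_2,\qquad\sigma v_2'+v_2=G[v_1],
\end{equation}
the derivative terms being absent if $\sigma=0$.

\smallskip\noindent\textbf{Step 1: Ordering the two solutions.}
Let $u(x)=\sup_{y\le x}\phi_1(y)$. This function is non-decreasing, and $u(-\infty)=0$. It is a
supremum of translates of $\phi_1$, so $u\le T_\tau u\le T_\sigma u$ by \eqref{mon}. Translate the
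two solutions so that $u\le\beta_0$ on $(-\infty,2r^*]$ and $v_1\ge1-\beta_0$ on $[-2r^*,\infty)$.
Lemma \ref{comp} with $R=0$ gives $u\le v_1$. Using \eqref{mon} again,
$$\phi_1\le v_1,\qquad\phi_2\le K_\tau G[u]\le K_\sigma G[u]\le v_2.$$

\noindent\textbf{Step 2: The order persists in time.}
For $t\ge0$ put
$$w_j(t,x)=e^t\big(\phi_j(x+\tau t)-v_j(x+\sigma t)\big),\qquad
\omega(t)=\sup_{x\in\R}\max\big(w_1(t,x),w_2(t,x),0\big)\le e^t.$$
By \eqref{sys2} and \eqref{super2}, and since $G$ is monotone and Lipschitz,
$$\partial_tw_1\le w_2\le\omega,\qquad
\partial_tw_2=e^t\big(G[\phi_1](x+\tau t)-G[v_1](x+\sigma t)\big)\le\Lambda\omega.$$
As $w_j(0,\cdot)\le0$, we get $\omega(t)\le\Lambda\int_0^t\omega$, and $\omega=0$ by Gronwall's
lemma. Hence $\phi_1(y+(\tau-\sigma)t)\le v_1(y)$ for all $y\in\R$ and $t\ge0$. Letting
$t\to\infty$ gives $v_1\equiv1$, contrary to \eqref{super}.
\end{proof}

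\begin{rem}
The same proof applies if solutions with zero velocity are taken in the viscosity sense of
\cite{FGW}. If $h$ is bounded and lower semi-continuous, every $x$ is a limit of minimum points
$x_k$ of $h+k|\cdot-x|^2$, and $h(x_k)\le h(x)$. Testing at such points shows that the lower
semi-continuous envelopes satisfy $(\psi_1)_*\ge(\psi_2)_*\ge G[(\psi_1)_*]$ everywhere. So
\eqref{super} and \eqref{super2} hold with $v_1=(\psi_1)_*$.
\end{rem}

\section{Uniqueness of the profile}\label{sec5}

By reflection we may fix $\tau>0$. A \emph{profile} is a fixed point $u:\R\to[0,1]$ of $T_\tau$
with $u(-\infty)=0$ and $u(+\infty)=1$. Profiles are continuous. We suppose that one exists, so
that $g(0)=0$, and we write $u^a=u(\cdot+a)$. The proof slides each of two profiles against the
other, and this requires only a one-sided maximum principle.

\subsection{Sliding}

\begin{lem}[Contact propagates to the left]\label{half}
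Let $u\le v$ be fixed points of $T_\tau$ with $u(x_0)=v(x_0)$. Then $G[u]=G[v]$ and $u=v$ on
$(-\infty,x_0]$.
\end{lem}

\begin{proof}
The function $h=G[v]-G[u]$ is continuous and nonnegative, and $\int h(x_0-\tau s)\,d\rho(s)=0$.
So $h$ vanishes on $(-\infty,x_0]$, and so does $v-u=K_\tau K_\tau h$.
\end{proof}

Comparing with the fixed point $0$, we see that the zero set of a profile is either empty or a
half-line $(-\infty,\ell]$.

\begin{lem}[First contact between two profiles]\label{slide}
Let $u$ and $v$ be profiles. There is $a\in\R$ such that $u\le v^{a+t}$ for all $t\ge0$, and such
that $u$ and $v^a$ coincide near $-\infty$ and have the same zeros.
\end{lem}

\begin{proof}
Translate $u$ so that $u\le\beta_0$ on $(-\infty,2r^*]$. By Lemma \ref{comp} with $R=0$, the
inequality $u\le v^t$ holds on $\R$ for all large $t$. It fails for very negative $t$, because
$v(-\infty)=0$. Let $a$ be the supremum of the shifts for which it fails. By continuity,
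$u\le v^{a+t}$ for all $t\ge0$.

Take shifts $a_k\to a$ for which the inequality fails, and $R\ge0$ such that
$v^{a_k}\ge1-\beta_0$ on $[R,\infty)$ for all $k$. By Lemma \ref{comp} there are points $x_k$ with
$$|x_k|\le R+2r^*,\qquad u(x_k)>v^{a_k}(x_k)\ge0.$$
At a limit point $x_0$ of $(x_k)$ we have $u(x_0)=v^a(x_0)$, so $u=v^a$ on $(-\infty,x_0]$ by
Lemma \ref{half}. A zero of $u$ lies to the left of every $x_k$, hence in $(-\infty,x_0]$, and is
therefore a zero of $v^a$. Conversely, a zero of $v^a$ is a zero of $u$ because $0\le u\le v^a$.
\end{proof}

\subsection{Proof of Theorem \ref{thU} (b)}

\begin{proof}
\textbf{Step 1: Uniqueness and monotonicity.}
Let $u$ and $v$ be profiles. Lemma \ref{slide}, applied to $(u,v)$ and to $(v,u)$, gives two shifts
$a$ and $a'$. With $d=a+a'$ we have
$$u\le v^a\le u^d,$$
and the functions $u$ and $u^d$ coincide near $-\infty$ and have the same zeros. If the zero set
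of $u$ is a half-line, this forces $d=0$. If it is empty, then again $d=0$: otherwise $u$ would be
positive and periodic near $-\infty$, whereas $u(-\infty)=0$. Hence $u=v^a$. Moreover
$u\le v^{a+t}=u^t$ for all $t\ge0$, so $u$ is non-decreasing. By Lemma \ref{scalar}, the pair
$(\phi_1,\phi_2)=(u,K_\tau G[u])$ is unique up to translation and is non-decreasing.

\smallskip\noindent\textbf{Step 2: Strict monotonicity.}
If $h$ is bounded and non-decreasing with $h(-\infty)=0$, then $K_\tau h\le h$, with strict
inequality wherever $h>0$. Taking $h=\phi_2$ and $h=G[u]$ gives
\begin{equation}\label{chain}
u\le\phi_2\le G[u],
\end{equation}
and both inequalities are strict wherever $u>0$. At such points $\phi_1'>0$ and $\phi_2'>0$ by
\eqref{sys2}. It remains to show that $u$ has no zero under (D$+$).

In case i), all $r_i\le0$, so \eqref{chain} gives $u\le G[u]\le g(u)$. But $u$ takes the value
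$\beta_0$, and $g(\beta_0)<\beta_0$ by (C). So this case does not occur when $\tau>0$.

In case ii), suppose that the zero set of $u$ is $(-\infty,\ell]$. Lemma \ref{half} gives
$G[u](\ell)=0$. But $u(\ell+r_j)>0$ and $G$ is strictly increasing in $X_j$, so
$G[u](\ell)>g(0)=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} M. Al Haj, N. Forcadel and R. Monneau,
\emph{Existence and uniqueness of traveling waves for fully overdamped Frenkel-Kontorova models},
Arch. Ration. Mech. Anal. 210 (2013), 45--99.

\bibitem{BN} H. Berestycki and L. Nirenberg,
\emph{On the method of moving planes and the sliding method},
Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BK} O. M. Braun and Y. S. Kivshar,
\emph{The Frenkel-Kontorova Model: Concepts, Methods, and Applications}, Springer, 2004.

\bibitem{Chen} X. Chen,
\emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution
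equations}, Adv. Differential Equations 2 (1997), 125--160.

\bibitem{CG} X. Chen and J.-S. Guo,
\emph{Existence and asymptotic stability of traveling waves of discrete quasilinear monostable
equations}, J. Differential Equations 184 (2002), 549--569.

\bibitem{DK} O. Diekmann and H. G. Kaper,
\emph{On the bounded solutions of a nonlinear convolution equation},
Nonlinear Anal. 2 (1978), 721--737.

\bibitem{FZ} J. Fang and X.-Q. Zhao,
\emph{Bistable traveling waves for monotone semiflows with applications},
J. Eur. Math. Soc. 17 (2015), 2243--2288; arXiv:1102.4556.

\bibitem{FGW} N. Forcadel, A. Ghorbel and S. Walha,
\emph{Existence and uniqueness of traveling wave for accelerated Frenkel-Kontorova model},
arXiv:1402.3045 (2014).

\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau,
\emph{Homogenization of accelerated Frenkel-Kontorova models with $n$ types of particles},
Trans. Amer. Math. Soc. 364 (2012), 6187--6227.

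\bibitem{GHK} Q. Griette, F. Herrera and H. Kang,
\emph{Bistable wavefronts in the Gurtin-MacCamy population model}, arXiv:2609.15853 (2026).

\bibitem{MP} J. Mallet-Paret,
\emph{The global structure of traveling waves in spatially discrete dynamical systems},
J. Dynam. Differential Equations 11 (1999), 49--127.

\bibitem{Y} H. Yagisita,
\emph{Existence of traveling wave solutions for a nonlocal bistable equation: an abstract
approach}, Publ. Res. Inst. Math. Sci. 45 (2009), 955--979; arXiv:0810.3398.

\bibitem{Z} B. Zinner,
\emph{Existence of traveling wavefront solutions for the discrete Nagumo equation},
J. Differential Equations 96 (1992), 1--27.

\end{thebibliography}

\end{document}
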